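\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Sharp global irregularity of worm sublaplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dall'Ara proved that a class of sublaplacians $P$ on the boundaries of Diederich--Fornaess worm domains fail to be exactly regular at some Sobolev order. We prove that these operators are not globally regular in $C^\infty$, and we determine how smooth the solutions are. There is an exponent $s_*$, the positive zero of a principal Dirichlet eigenvalue, such that $P^{-1}$ is bounded on $H^s$ for $0\le s<s_*$, while $P^{-1}f\notin H^{s_*}$ for an open dense set of smooth data $f$. The critical H\"older exponent is $s_*-\frac12$. The Sobolev result holds for arbitrary measures and generating vector fields, and for worms over bordered Riemann surfaces and complex manifolds of higher dimension. On such a worm, global regularity holds if and only if the D'Angelo class vanishes.
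\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exact and global regularity for sublaplacians}
Let $M$ be a closed connected manifold with a smooth positive measure $\mu$, and let
\[
P=\sum_j X_j^\dagger X_j
\]
be the sublaplacian associated to finitely many smooth real vector fields. Suppose that their flows act transitively on $M$, that is, there is a single Sussmann orbit. Omori and Kobayashi proved that the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|u-\mathrm{av}_\mu(u)\|_{L^2}^2\le C\sum_j\|X_ju\|_{L^2}^2
\end{equation}
then holds (\cite[Theorem 2.1]{OK}; see also \cite[Section 2]{D}). Hence for $f\in L^2$ of zero average, the equation $Pu=f$ has a unique solution $u=P^{-1}f$ of zero average and finite energy.

One calls $P$ \emph{exactly regular of order $s$} if $P^{-1}$ preserves $H^s(M)$, and \emph{globally regular} if $P^{-1}$ preserves $C^\infty(M)$. Failure of the first property does not by itself rule out the second, since $P^{-1}$ might merely lose derivatives.

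The Diederich--Fornaess worm \cite{DF} is the smooth pseudoconvex domain
\begin{equation}\label{eq:DF}
\{(x,z)\in\C^*\times\C\colon\ |z-e^{i\alpha\log|x|^2}|^2<1-\eta(\log|x|^2)\},
\end{equation}
where $\alpha\ne0$ and the cap $\eta\geq0$ vanishes exactly on a compact interval $I$. In \cite{D}, Dall'Ara considers on its boundary a specific frame $X_1,X_2$ of the complex tangent bundle, together with a measure normalized along the annulus $\{z=0,\ \log|x|^2\in I\}$. His main theorem states that there is an order $k_0$ at which $P$ is not exactly regular. He regards this as evidence against the conjecture of Omori and Kobayashi that a single orbit implies global hypoellipticity, and he asks for an extension to worms over other Riemann surfaces.

\subsection{Informal description of results}
For the operators of \cite{D}, put
\begin{equation}\label{eq:explicit}
s_*=\sqrt{\frac14+\frac{\pi^2}{\alpha^2|I|^2}}.
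\end{equation}
We prove that $P$ is exactly regular of order $s\geq0$ if and only if $s<s_*$. The main point is that the same barrier stops solutions with \emph{smooth} data:
\[
P^{-1}f\notin H^{s_*}(M)\qquad\text{for an open dense set of zero average }f\in C^\infty(M).
\]
Some polynomials are among these data. Thus worm sublaplacians are not globally regular, and they are counterexamples to the Omori--Kobayashi conjecture.

We also find the sharp regularity of solutions with smooth data in other scales. They all belong to $W^{s,q}$, where $2\le q<\infty$, if and only if $s<s_*-\frac12+\frac1q$. They all belong to $C^s$ if $s<s_*-\frac12$, and generically they do not if $s>s_*-\frac12$. For example, the generic solution is not Lipschitz once $|\alpha||I|>\pi/\sqrt2$.

The general statement is Theorem \ref{thm:main}. It allows any measure and any vector fields generating the complex tangent bundle. The annulus may be replaced by a compact complex manifold $\Sigma$ with boundary, carrying any D'Angelo class. The exponent $s_*$ is then the zero of a principal eigenvalue on $\Sigma$, and it is finite exactly when the class is nonzero.

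\subsection{Antecedents and method}
The proof in \cite{D} is a scaling argument modeled on Barrett's \cite{Ba}. The exponent $s_*-\frac12$ of \eqref{eq:explicit} already appears there, as the leading power in the expansion of solutions of the scaled problem.

The passage from failure of exact regularity to failure of global regularity was first made by Christ, for the $\bar\partial$-Neumann problem on \eqref{eq:DF} in \cite{C2}, and for real operators on surfaces in \cite{C1}. The latter operators have a zeroth order term and satisfy a reachability condition, so the underlying phenomenon is his discovery. In \cite{C1} he also proves exact regularity below a first critical exponent.

Christ's method is to prove a priori $H^s$ estimates for $s$ outside a discrete set. It works in two real variables, which on the worm are reached by rotational symmetry, and it does not treat the critical exponent itself. In our setting there is no symmetry. Moreover, if the periods of the D'Angelo class are incommensurable, there is no reason to expect the exceptional exponents to be discrete.

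We argue differently. At frequency $e^n$ in the missing direction, the Levi form acts as a wall placed where $\eta\approx e^{-n}$. We compare $P$ with the Dirichlet problem on the region inside this wall, and not with the one on $\Sigma$. The wall moves monotonically with $n$, and as a result all errors are summable in $n$. We can then correct an explicit approximate solution without destroying its leading term.

Several ingredients are classical. The last step imitates Levinson's theorem on integrable perturbations of ordinary differential equations \cite{Le}. Our weighted identities are of Agmon type \cite{Ag}. The symmetrization by the geometric mean of two principal eigenfunctions goes back to Holland \cite{Ho}. Lemma \ref{lem:curv} is a version of the lower bound for a magnetic Laplacian by its field \cite{AHS}. The positive part of the theorem belongs to the tradition of the commutator method of Boas and Straube \cite{BS}.

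\subsection{Plan of the paper}
Section \ref{sec:worms} defines the operators and states the theorem. Section \ref{sec:layer} studies the wall. Section \ref{sec:weighted} proves a weighted estimate that remains valid at the critical weight. Section \ref{sec:irreg} constructs the singular solutions and completes the proof.

\section{Worm sublaplacians and their critical exponent}\label{sec:worms}

\subsection{Worms}
Let $Y$ be a complex manifold of dimension $m\ge1$. Let $R>0$, $\theta$ and $\eta\geq0$ be smooth real functions on $Y$, and put
\[
\Omega=\{(x,z)\in Y\times\C\colon\ |z-Re^{i\theta}|^2<R(R-\eta)\},\qquad M=\partial\Omega,\qquad \Sigma=\{\eta=0\}\subset Y.
\]
Let $HM$ be the complex tangent bundle of $M$.

\begin{dfn}
We call $\Omega$ a \emph{worm} if the following hold.
\begin{itemize}
\item[(W1)] $\Omega$ is relatively compact and pseudoconvex, with smooth connected boundary. The set $\Sigma$ is a compact connected domain with smooth nonempty boundary, and $\theta$ is pluriharmonic near $\Sigma$.
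\item[(W2)] Near each component of $\partial\Sigma$ we have $\eta=b_0\,h(r)$. Here $r$ is a defining function with $\Sigma=\{r\le0\}$, $b_0$ is smooth and positive, and $h$ is a smooth function of one variable, which may depend on the component.
\item[(W3)] Either $M$ is strongly pseudoconvex off $\Sigma\times\{0\}$; or $R$ is constant, $\theta$ is nonconstant on $\Sigma$, and $HM$ satisfies H\"ormander's bracket condition where $\eta>0$.
\end{itemize}
A \emph{worm sublaplacian} is an operator $P=\sum_jX_j^\dagger X_j$ on $M$, where the $X_j$ span $HM$ at every point and $\mu$ is any smooth positive measure.
\end{dfn}

Every Diederich--Fornaess worm is a worm in this sense. So are the smooth codimension one worms of Calamai and Dall'Ara \cite{CD}. These realize every class in $H^1_{\mathrm{dR}}(\Sigma)$, for every strongly pseudoconvex $\Sigma$ in a Stein manifold. The second alternative in (W3) accommodates the hypersurfaces $|z-e^{i\theta}|=1$ over Riemann surfaces considered in \cite{DM}, where $\theta$ may have critical points, when they are capped as in (W2).

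With $d^c=-i(\partial-\bar\partial)$, the D'Angelo class is a nonzero multiple of $[d^c\theta]\in H^1_{\mathrm{dR}}(\Sigma)$; see \cite{CD}.

\subsection{Computing the horizontal bundle and its curvature}
Over a neighborhood of $\Sigma$ we parametrize $M$ by $(x,t)$, with $t\in\T=\R/2\pi\mathbb Z$, through
\[
z=Re^{i\theta}(1-e^{-\varphi+it}),\qquad e^{-2\varphi}=1-\eta/R.
\]
Then $\Sigma\times\{0\}$ becomes $\{x\in\Sigma,\ t=0\}$. Near $\partial\Sigma$, the function $\varphi$ is a smooth positive multiple of $h(r)$.

A lift to $M$ of a $(1,0)$-vector on $Y$ has type $(1,0)$ exactly when it annihilates $\bar z$. This gives $HM=\ker(dt-\A)$, where $\A$ is the $t$-dependent one-form on $Y$
\[
\A=2\re\big[(e^{\varphi+it}-1)\varpi+i\partial\varphi\big],\qquad \varpi=\partial(\theta+i\log R).
\]
We set
\[
\nabla u=d_xu+\A\,\partial_tu,\qquad A=\A|_{t=0},\qquad \omega=\partial_t\A|_{t=0}=-e^\varphi(d^c\theta+d\log R).
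\]
On $\Sigma$ the form $\omega$ is closed and cohomologous to $-d^c\theta$.

Horizontal curves join every point over $\Sigma$ to the region $\eta>0$, where the bracket condition holds. So all Sussmann orbits are open, there is only one, and \eqref{eq:poincare} holds.

The curvature $\mathcal F=d_x\A+\A\wedge\partial_t\A$ satisfies $[\nabla_\xi,\nabla_{\xi'}]=\nabla_{[\xi,\xi']}+\mathcal F(\xi,\xi')\partial_t$. Since $dd^c\theta=0$, a direct computation gives
\begin{equation}\label{eq:curvature}
-\mathcal F=(1-\cos t)\big(2i\varpi\wedge\bar\varpi-dd^c\log R\big)+dd^c\varphi+O(\varphi+|d\varphi|).
\end{equation}
The form $-\mathcal F(\xi,J\xi)$ is a positive multiple of the Levi form. (The sign can be read off the case $R=1$, $\theta=0$.) Fix a Hermitian metric on $Y$, and let $F=-\sum_k\mathcal F(e_k,Je_k)$, where $\{e_k,Je_k\}$ is an orthonormal frame. Below, $h,h',h''$ are evaluated at $r$, and they vanish on $\Sigma$.

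\begin{lem}\label{lem:geometry}
The defining function $r$ can be chosen so that $h$ is convex near $0$. Over a neighborhood of $\Sigma$ we then have
\begin{equation}\label{eq:geometry}
|A|\le Ch',\qquad F\ge0,\qquad F\ge(1-\cos t)G(x)+ch''-Ch',
\end{equation}
where $c>0$, $G\geq0$, and $\{G\le\epsilon\}$ has volume $O(\epsilon^c)$.
\end{lem}

\begin{proof}
By \eqref{eq:curvature},
\[
F=(1-\cos t)G+b_1h''+O(h+|h'|)
\]
with $G$ and $b_1$ smooth and $b_1>0$. Pseudoconvexity gives $F\ge0$, and setting $t=0$ yields $h''\ge-C(h+|h'|)$.

It follows that the derivative of $\arctan(h'/h)$ is bounded below for small $r>0$. Since $\log h\to-\infty$ as $r\to0$, we have $\limsup h'/h=+\infty$. Hence $\arctan(h'/h)\ge\frac\pi2-Cr$. Thus $h\le h'$ and $h''\ge-Ch'$ near $0$, so $h$ is a convex function of $(1-e^{-Cr})/C$. We take this as the new $r$. Then $h\le rh'$, and \eqref{eq:geometry} follows.

In the first case of (W3), $G>0$ on $\Sigma$, because $F=2G$ there at $t=\pi$. In the second case, $G$ is a multiple of $|\partial\theta|^2$. The volume bound then holds because $\partial\theta$ is holomorphic and not identically zero.
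\end{proof}

Identify a neighborhood of $\partial\Sigma$ with a product $\partial\Sigma\times(-r_1,r_1)$, and fix a smooth positive measure $dx$ on $Y$ that is a product there. For functions supported over a neighborhood of $\Sigma$,
\[
Q(u,v):=\sum_j\int X_ju\,\overline{X_jv}\,d\mu=\int\langle\nabla u,\nabla v\rangle_a\,dx\,dt,
\]
where $a=a(x,t)$ is a smooth inner product on $T_x^*Y$. Let $a_0=a|_{t=0}$. Pointwise inner products, divergences and adjoints on $Y$ refer to $a_0$ and $dx$ unless we say otherwise.

\subsection{Model operators}\label{sec:model}
For $s\in\R$ put
\[
L_s=\big(d-(s+\tfrac12)\omega\big)^*\big(d+(s-\tfrac12)\omega\big),\qquad\text{so that }L_s^*=L_{-s}.
\]
On $\Sigma$, this is the model operator of \cite{D} acting on functions $|t|^{s-1/2}\psi(x)$.

Let $\delta$ be a small vector with one entry for each boundary component, and let $\Sigma_\delta$ be the domain bounded by $\{r=\delta\}$. Let $\lambda(s,\delta)$ be the principal Dirichlet eigenvalue of $L_s$ on $\Sigma_\delta$. We use the following standard facts (see \cite{BNV}).
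\begin{itemize}
\item It is real and algebraically simple, and the adjoint has the same principal eigenvalue.
\item It has a positive eigenfunction whose normal derivative does not vanish.
\item It is the supremum of the numbers $\lambda$ such that $L_s\psi\ge\lambda\psi$ for some $\psi>0$ in the interior. It strictly decreases as the domain grows.
\end{itemize}
Let $\psi_\pm$ be the normalized positive eigenfunctions of $L_{\pm s}$. By simplicity and the implicit function theorem, $\lambda$ and $\psi_\pm$ are smooth in $(x,s,\delta)$ up to the boundary. Define
\[
B_\pm=d\log\psi_\pm+(\pm s-\tfrac12)\omega,\qquad B=\tfrac12(B_++B_-),\qquad g=\tfrac12\log\frac{\psi_-}{\psi_+},
\]
and $\beta=\frac12(B_+-B_-)=s\omega-dg$. Near the boundary, $\psi_\pm/(\delta-r)$ is smooth and positive. Therefore
\begin{equation}\label{eq:Bsing}
g\quad\text{and}\quad B+\frac{dr}{\delta-r}\quad\text{are smooth in $(x,s,\delta)$ up to the boundary.}
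\end{equation}
We extend $g$ smoothly to $x$ in a fixed neighborhood of $\Sigma$.

For a real one-form $V$, put $\Ric(V)=-\dv V-\langle\omega,V\rangle-|V|^2$. For every $\psi>0$,
\begin{equation}\label{eq:riccati0}
L_s\psi/\psi=\Ric\big(d\log\psi+(s-\tfrac12)\omega\big).
\end{equation}
In particular $\Ric(B_\pm)=\lambda$, and averaging gives
\begin{equation}\label{eq:riccati}
\Ric(B)=\lambda+|\beta|^2.
\end{equation}

\begin{lem}\label{lem:lambda}
The function $\lambda(\cdot,\delta)$ is even, concave, and positive on $[-\frac12,\frac12]$. If $[d^c\theta]=0$, then $\lambda(\cdot,0)$ is constant, and we put $s_*=\infty$. Otherwise $\lambda(\cdot,0)$ has a unique positive zero $s_*>\frac12$. In that case the positive zero $s_*(\delta)$ of $\lambda(\cdot,\delta)$ is smooth for small $\delta$, and $s_*(\delta)\le s_*$ when $\delta\ge0$.
\end{lem}

\begin{proof}
Evenness follows from $L_s^*=L_{-s}$. Concavity follows from \eqref{eq:riccati0}, the concavity of $\Ric$, and the characterization of $\lambda$ as a supremum. Since $L_{1/2}1=0$ on a larger domain, $\lambda(\frac12,\delta)>0$. If $\omega$ is exact on $\Sigma$, all the $L_s$ are conjugate there.

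Suppose that $\omega$ is not exact. Take a real $\phi\in C_c^\infty(\mathring\Sigma)$ equal to $1$ on a slightly smaller domain. Expanding $\int|d\phi-\frac12\omega\phi-B\phi|^2\ge0$ and using \eqref{eq:riccati}, we get
\[
\int\big(\lambda(s,0)+|s\omega-dg|^2\big)\phi^2\,dx\le\int|d\phi-\tfrac12\omega\phi|^2\,dx.
\]
On the smaller domain, $\omega$ has positive $L^2$ distance from the exact forms. Hence $\lambda(s,0)\le C-cs^2$. By concavity, the positive zero is unique and simple. The remaining claims follow from the implicit function theorem and domain monotonicity.
\end{proof}

A change of $dx$ multiplies $L_s$ by a positive function, so it does not affect $s_*$.

\subsection{Statement of the main theorem}
We write $W^{s,q}$ for the Bessel potential spaces and $C^s$ for the H\"older--Zygmund spaces. All data have zero average.

\begin{thm}\label{thm:main}
Let $P$ be a worm sublaplacian, and let $s_*\in(\frac12,\infty]$ be as in Lemma \ref{lem:lambda}.
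\begin{enumerate}
\item $P^{-1}$ is bounded on $H^s(M)$ for $0\le s<s_*$.
\item Suppose that $s_*<\infty$. There is a proper closed subspace $\mathcal Z$ of the space of smooth data such that, for every smooth $f\notin\mathcal Z$,
\[
P^{-1}f\notin H^{s_*}(M).
\]
More generally, for such $f$ we have $P^{-1}f\notin W^{s,q}(M)$ if $1<q<\infty$ and $s\ge s_*-\frac12+\frac1q$, and $P^{-1}f\notin C^s(M)$ if $s>s_*-\frac12$.
\item For every smooth $f$, we have $P^{-1}f\in W^{s,q}(M)$ if $2\le q<\frac{2m}{m-1}$ and $s<s_*-\frac12+\frac1q$. When $m=1$, this covers all $2\le q<\infty$, and $P^{-1}f\in C^s(M)$ for $s<s_*-\frac12$.
\end{enumerate}
In particular, $P$ is globally regular if and only if the D'Angelo class vanishes.
\end{thm}

\begin{cor}
For the operators of \cite[Section 4]{D}, Theorem \ref{thm:main} holds with $m=1$ and $s_*$ given by \eqref{eq:explicit}. There is a polynomial $f$ in $x,\bar x,z,\bar z$, of zero average on $M$, such that $P^{-1}f\notin H^{s_*}(M)$.
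\end{cor}

\begin{proof}
Along the annulus, those vector fields are $\frac12\partial_{\re x}$ and $\frac12\partial_{\operatorname{Im}x}$. The measure has density $1$ there in the coordinates $x$ and $\operatorname{Im}(ze^{-i\theta})=-\sin t$. Also $\omega=-2\alpha\,d\arg x$.

So on functions of $\sigma=\log|x|$, the operator $L_s$ is a positive function times $-\partial_\sigma^2-4\alpha^2(s^2-\frac14)$. The variable $\sigma$ ranges over an interval of length $|I|/2$. A positive Dirichlet solution exists when $4\alpha^2(s^2-\frac14)=4\pi^2/|I|^2$, which is \eqref{eq:explicit}. The last claim holds because polynomials are dense in $C^\infty(M)$.
\end{proof}

\section{The boundary layer}\label{sec:layer}

\subsection{Position and width of the wall}\label{sec:position}
Fix $\bar s>0$, taking $\bar s=s_*$ if this is finite. We will choose four parameters, in this order: a large $p\geq2$, a large $K\geq2$, a small $r_0>0$, and a large integer $n_1$.

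Constants denoted $C_0$ depend only on $\Omega$, $P$ and $\bar s$. Constants $C_p$ may depend also on $p$. Constants $C$ and $c>0$ may depend on all four parameters. All of them may change from line to line.

Let $Y_0$ be the interior of $\Sigma_{r_0}$, and call $\{|r|<r_0\}$ the \emph{collar}. On each component of the collar, the quantities built from $h$ are those of that component.

For $n$ larger than some $n_*$, define
\[
\gamma(n)=h^{-1}(e^{-n}),\qquad \ell(n)=-\gamma'(n)=\frac{e^{-n}}{h'(\gamma(n))}.
\]
Then $\gamma$ decreases to $0$, so $\ell$ is integrable. By convexity, $\ell\le\gamma$ and $e^n\ell(n)$ is nondecreasing. In particular $\ell(n)\le e\int_n^{n+1}\ell$.

Let $\delta(n)$ be the convolution of $\gamma$ with a smooth probability density supported in $[-1,1]$. Define the width
\[
w(n)=C_0\int_{n_*}^\infty\exp\Big(-\frac{\sqrt{1+(n-\nu)^2}}{p}\Big)\Big(\nu^{-2}+\sum\ell(\nu)\Big)\,d\nu,
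\]
where the sum runs over the boundary components. If $C_0$ is large, then for $n\ge n_*+3$, $|n-n'|\le1$ and $k\geq1$,
\begin{equation}\label{eq:w}
\begin{gathered}
\int^\infty w<\infty,\qquad w\ge n^{-2},\qquad |w'|,|\delta'|\le w,\qquad |w^{(k)}|+|\delta^{(k)}|\le C(k)\,w,\\
|\delta(n)-\gamma(n')|+4\ell(n')\le w(n).
\end{gathered}
\end{equation}
In particular $w\to0$. We put $\hat\delta=\delta+Kw$, and we take $n_1$ so large that $\hat\delta$ and $Kw$ are much smaller than $r_0$ for $n\ge n_1$.

On the collar, define a regularized distance to the wall and a weight by
\[
\rho(x,n)=w+|r-\gamma|,\qquad \Theta(x,n)=\begin{cases}(w/\rho)^p,&r\le\gamma,\\ 1,&r\ge\gamma.\end{cases}
\]
There $\rho\le3r_0$ and $|\partial_n\log\rho|\le2$. On the rest of $Y_0$ we put $\rho=1$ and $\Theta=0$.

Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $(-\infty,-4]$ and to $0$ on $[-3,\infty)$. Let
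\[
\chi(x,n)=\chi_0\big((r-\delta)/w\big),
\]
extended by $1$ inside $\Sigma$. On $\supp\chi$ we have $h\le e^{-n}$, and on the part of $\supp\chi$ in the collar we have $\rho\le\hat\delta-r\le C\rho$. Moreover
\begin{equation}\label{eq:tail}
e^n|A|\le C\rho^{-1}\Theta\qquad\text{on }\supp\chi.
\end{equation}
To see this, we may assume that $r>0$. Here $r\le\gamma-2w$, so the point $r'=r+\rho/3$ satisfies $\gamma-r'\ge\rho/3$. Write $r'=\gamma(n+k)$. Then $\rho/3\le\int_n^{n+k}\ell\le Ce^{k/p}w$, so $e^nh(r')=e^{-k}\le C\Theta$. Convexity gives $h'(r)\le3h(r')/\rho$, and \eqref{eq:tail} follows from \eqref{eq:geometry}.

\subsection{Frequency decomposition}
Let $\E$ be the completion of $C_c^\infty(Y_0\times\T)$ in the norm $\|u\|_\E^2=\|u\|^2+\|\nabla u\|^2$. By \eqref{eq:poincare}, $\|u\|_\E^2$ is comparable to $Q(u,u)$.

We write $\|u\|_x$ for the $L^2(\T)$ norm of $u(x,\cdot)$. On a component of the collar, $N_u(r)$ denotes the $L^2$ norm of $u$ on the slice where $r$ is fixed. Since $2\re\int_\T\A\,\partial_tu\,\bar u=-\int_\T\partial_t\A\,|u|^2$, we have
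\begin{equation}\label{eq:kato}
\big|d_x\|u\|_x\big|\le C_0(\|\nabla u\|_x+\|u\|_x),\qquad |N_u'|\le C_0(N_{\nabla u}+N_u).
\end{equation}

Let $\tau$ be dual to $t$, and from now on put
\[
n=\tfrac12\log(e^{2n_1}+\tau^2).
\]
A function $b(x,n)$ acts as a Fourier multiplier in $t$. Fix a real $\Delta\in C_c^\infty(-1,1)$ with $\sum_j\Delta(n-j)^2=1$. Put $\Delta_j=\Delta(n-j)$ and $u_j=\Delta_ju$, for $j\ge n_1$.

A function is \emph{in block $j$} if its frequencies satisfy $|n-j|\le1$. We call $j$ \emph{high} if $j\ge n_1+2$; then $|\tau|$ is comparable to $e^j$ on block $j$. With $\rho_j=\rho(\cdot,j)$ and $\Theta_j=\Theta(\cdot,j)$, define
\begin{gather*}
\se_j(u)=\|u_j\|_\E,\qquad \sfb_j(u)^2=\int\Theta_j\big(\rho_j^{-2}\|u_j\|_x^2+\|\nabla u_j\|_x^2\big)\,dx,\\
\Err(u)=\sum_jw(j)\,\se_j(u)^2.
\end{gather*}

We use the standard pseudodifferential calculus on $\T$, with $x$ as a parameter, in the following three forms.

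\smallskip
\noindent(C1) Let $\sfc(x,t)$ be smooth. For every $L$, the operator $\Delta_j\sfc\Delta_k$ has norm $O(e^{-L\max(j,k)})$ on $L^2(\T)$ if $|j-k|\ge3$, and $[\nabla,\Delta_j]\Delta_k$ has norm $O(e^{-L|j-k|})$. Both bounds are uniform in $x$ and $n_1$. Suppose that $\mathsf m(x,n)\ge0$ satisfies $\mathsf m(x,n)\le e^{C_p|n-n'|}\mathsf m(x,n')$, as products of powers of $w$, $\rho$, $\Theta$ do. By Schur's test, if $|b|\le\mathsf m$, then both
\[
\sum_j\int\mathsf m(x,j)\|[\nabla,\Delta_j]u\|_x^2\,dx\qquad\text{and}\qquad|\langle\sfc\,b\,u,u\rangle|
\]
are at most a constant times $\sum_j\int\mathsf m(x,j)\|u_j\|_x^2\,dx$. The constant depends only on $p$, $\sfc$ and the geometry. In particular, $\sum_j\se_j(u)^2$ is comparable to $\|u\|_\E^2$.

\smallskip
\noindent(C2) Modulo terms one order lower than $b$, the multiplier $b$ commutes with $\sfc$, and $[\nabla,b]$ has symbol $d_xb-\partial_t\A\,\partial_nb$. If $b$ and its derivatives in $(x,n)$ are $O(\bar b)$ for $|n-j|\le2$, then
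\[
\se_j(bu)\le C\bar b\,\se_j(u),\qquad \sfb_j(bu)\le C\bar b\,\sfb_j(u).
\]

\smallskip
\noindent(C3) Suppose that $T$ has order $-1$, up to a power of $n$, and that $V,V'$ are among $u$ and the components of $\nabla u$. Then $|\langle TV,V'\rangle|\le C\sum_je^{-j/2}\se_j(u)^2\le C\Err(u)$.

\subsection{Curvature and trace inequalities}
In this section $j$ is high, and $V\in\E$ is in block $j$.

\begin{lem}\label{lem:curv}
For every Lipschitz function $\kappa(x)\ge0$,
\[
e^j\int\kappa F|V|^2\le C_0\int\Big(\kappa\|\nabla V\|_x^2+(\kappa+|d\kappa|)\|V\|_x\big(\|V\|_x+\|\nabla V\|_x\big)\Big)dx.
\]
\end{lem}

\begin{proof}
By (C2) we may treat positive and negative frequencies separately; assume that they are positive. Locally, $F\partial_t$ equals $-\sum_k[\nabla_{e_k},\nabla_{Je_k}]$ plus a horizontal vector field. A partition of unity and an integration by parts therefore bound $|\int\kappa F\,\bar VD_tV|$ by the right hand side, where $D_t=-i\partial_t$.

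On these frequencies $[F,D_t^{1/2}]$ has norm $O(e^{-j/2})$. Hence
\[
\re\int_\T F\,\bar VD_tV\ge\int_\T F|D_t^{1/2}V|^2-C_0\|V\|_x^2.
\]
Now apply both estimates to $e^{j/2}D_t^{-1/2}V$ in place of $V$.
\end{proof}

We need a one-dimensional Hardy inequality. Fix $j$, and write $\gamma,\ell,w,\rho,\Theta$ for their values at $n=j$. Suppose that $N\ge0$ satisfies
\[
|N'|\le e+\Lambda\rho^{-1}N\mathbf 1_{r<\gamma}\quad\text{on }(-r_0,r_0),
\]
where $e$ is a nonnegative function and $p\ge2\Lambda$. Then
\begin{equation}\label{eq:hardy}
\int\Theta\rho^{-2}N^2\,dr\le C_p\Big(w^{-1}N(\gamma)^2+\int\Theta e^2\,dr\Big).
\end{equation}
Indeed, one integrates the inequalities
\begin{align*}
(\rho^{-p-1}N^2)'&\ge\rho^{-p-2}N^2-2\rho^{-p-1}Ne&&(r<\gamma),\\
-(\rho^{-1}N^2)'&\ge\rho^{-2}N^2-2\rho^{-1}Ne&&(r>\gamma),
\end{align*}
and applies Cauchy--Schwarz. If $\Lambda=0$, the same argument with $p=0$ gives \eqref{eq:hardy} with $1$ in place of $\Theta$.

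\begin{lem}\label{lem:trace}
Let $J=[\gamma-4\ell,\gamma+\ell]$. There is $\epsilon_0>0$ such that
\begin{align}
N_V(\gamma)^2&\le C_0\,\ell\int_JN_{\nabla V}^2\,dr,\label{eq:trace}\\
\int\rho^{-2}|V|^2&\le C\|V\|_\E^2,\label{eq:hardyV}\\
\int_{\{h\le e^{-j/2}\}}(1-\cos t)|V|^2&\le Ce^{-\epsilon_0j}\|V\|_\E^2.\label{eq:tsmall}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal I=\int_JN_{\nabla V}^2$, and let $N_{\min}$ and $N_{\max}$ be the extrema of $N_V$ on $J$. By \eqref{eq:kato},
\[
N_{\max}-N_{\min}\le C_0(\ell\mathcal I)^{1/2}+C_0\ell N_{\max}.
\]
Convexity gives $3\ell h'(\gamma-3\ell)\le h(\gamma)=\ell h'(\gamma)$. Since $e^jh'(\gamma)=1/\ell$, we get
\[
e^j\int_{\gamma-3\ell}^\gamma h''\,dr\ge\frac{2}{3\ell},\qquad e^j\int_{\gamma-3\ell}^\gamma h'\,dr\le1.
\]
Apply Lemma \ref{lem:curv} with a function $0\le\kappa(r)\le1$ supported in $J$, equal to $1$ on $[\gamma-3\ell,\gamma]$, and satisfying $|\kappa'|\le1/\ell$. Use $F\ge ch''-Ch'$ on $[\gamma-3\ell,\gamma]$, and $F\ge0$ elsewhere. The result is
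\[
\ell^{-1}N_{\min}^2\le C_0\big(\mathcal I+N_{\max}^2+N_{\max}(\mathcal I/\ell)^{1/2}\big).
\]
Since $\ell$ is small, the two inequalities for $N_{\min}$ and $N_{\max}$ give $N_{\max}^2\le C_0\ell\mathcal I$. This proves \eqref{eq:trace}. Inequality \eqref{eq:hardyV} follows from \eqref{eq:trace}, \eqref{eq:kato}, and the case $\Lambda=p=0$ of \eqref{eq:hardy}.

Since $h\ge0$ is smooth, $h'\le Ch^{1/2}$. Lemma \ref{lem:curv} with $\kappa=1$ and \eqref{eq:geometry} then give
\[
\int_{\{h\le e^{-j/2}\}}(1-\cos t)G|V|^2\le Ce^{-j/4}\|V\|_\E^2.
\]
This proves \eqref{eq:tsmall} on the set where $G\ge e^{-j/8}$. The complementary set has volume $O(e^{-cj/8})$. By \eqref{eq:kato}, the function $x\mapsto\|V\|_x$ has norm $O(\|V\|_\E)$ in $H^1(Y_0)$, and hence in $L^q(Y_0)$ for some $q>2$. H\"older's inequality finishes the proof.
\end{proof}

For the two indices that are not high, \eqref{eq:hardyV} and \eqref{eq:tsmall} are trivial. In particular $\sfb_j\le C\se_j$ for all $j$.

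\subsection{The wall lemma}
The next lemma says that a modified gradient still controls a function near the wall and beyond it.

\begin{lem}[Wall lemma]\label{lem:wall}
Let $\widetilde B(x,n)$ be a one-form valued multiplier supported in $\supp\chi$, with $|\widetilde B|\le C_0/\rho$ on the collar. If $p$ is large in terms of $C_0$, and $r_0$ is small in terms of $p$, then
\[
\sum_j\sfb_j(U)^2\le C_p\|(\nabla-\widetilde B)U\|^2+C\Err(U)\qquad\forall U\in C_c^\infty(Y_0\times\T).
\]
\end{lem}

\begin{proof}
Put $E=(\nabla-\widetilde B)U$. Then
\[
\nabla U_j=\widetilde BU_j+E^{(j)},\qquad E^{(j)}=\Delta_jE+[\nabla,\Delta_j]U.
\]
Fix a high $j$, and let $N=N_{U_j}$ and $e=N_{E^{(j)}}+N$. By \eqref{eq:w}, $\widetilde BU_j$ vanishes for $r\ge\gamma(j)-4\ell(j)$. On the rest of the collar, $\|\widetilde BU_j\|_x\le C_0\rho_j^{-1}\|U_j\|_x$. So \eqref{eq:kato} and \eqref{eq:trace} give
\[
|N'|\le C_0e+C_0\rho_j^{-1}N\mathbf 1_{r<\gamma},\qquad N(\gamma)^2\le C_0w\int_Je^2\,dr.
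\]
Since $\Theta_j\ge2^{-p}$ on $J$, inequality \eqref{eq:hardy} yields $\int\Theta_j\rho_j^{-2}N^2\le C_p\int\Theta_je^2$. The formula for $\nabla U_j$ gives the same bound for $\int\Theta_jN_{\nabla U_j}^2$.

Sum over the components of the collar and over $j$. The indices that are not high contribute $O(\Err(U))$. By (C1),
\[
\sum_j\sfb_j(U)^2\le C_p\|E\|^2+C_p\sum_j\int\Theta_j\|U_j\|_x^2\,dx+C\Err(U).
\]
The middle term is at most $C_pr_0^2\sum_j\sfb_j(U)^2$, so it can be absorbed.
\end{proof}

\section{The weighted estimate}\label{sec:weighted}

\subsection{Weighted estimate I: statement}
Let $s(n)\in[0,\bar s]$ and $\zeta(n)\in(0,1]$ be smooth functions on $[n_1,\infty)$ such that
\begin{equation}\label{eq:admissible}
\int^\infty s<\infty,\qquad |s'|\le1,\qquad |s^{(k)}|\le C(k),\qquad |\zeta^{(k)}|\le C(k)\zeta.
\end{equation}
Put $S(n)=\int_{n_1}^ns$. We evaluate the objects $\lambda,B,g,\beta$ of Section \ref{sec:model} at $(s(n),\hat\delta(n))$, so that they become multipliers.

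\begin{prp}\label{prp:weighted}
The parameters $p,K,r_0,n_1$ and a constant $C_1$ can be chosen, independently of $s$ and $\zeta$, so that the following holds. Assume that
\begin{equation}\label{eq:gain}
\lambda-C_1|s'|\ge c\zeta-Cw.
\end{equation}
Then for each $u\in\E$ there is $v\in\E$ with
\[
\se_j(v)\le Ce^{2S(j)}\se_j(u),\qquad \sfb_j(v)\le Ce^{2S(j)}\sfb_j(u),
\]
such that
\[
\sum_je^{2S(j)}\big(\sfb_j(u)^2+\zeta(j)\se_j(u)^2\big)\le C|Q(u,v)|+C\sum_je^{2S(j)}w(j)\se_j(u)^2.
\]
The constants depend on $s$ and $\zeta$ only through the $C(k)$ in \eqref{eq:admissible} and the constants in \eqref{eq:gain}. In particular they do not depend on $\int s$.
\end{prp}

We will take $v=(1+c\zeta)e^{2\Phi}u$, where $\Phi=S+g$. The bounds on $v$ then follow from (C2). Since $S$ is bounded, $v$ depends continuously on $u\in\E$, so we may assume that $u\in C_c^\infty(Y_0\times\T)$.

Put $U=e^\Phi u$. By (C2), $\se_j(U)$ is comparable to $e^{S(j)}\se_j(u)$, and $\sfb_j(U)$ is comparable to $e^{S(j)}\sfb_j(u)$. We abbreviate $\Err=\Err(U)$. Symbols depending on $t$ are quantized with the functions of $t$ on the left.

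\subsection{Weighted estimate II: conjugation and completion of the square}
All derivatives of $\Phi$ of positive order are bounded. So, modulo operators of order $-1$,
\[
e^{\mp\Phi}\nabla e^{\pm\Phi}=\nabla\pm\mathbf h,\qquad e^{\Phi}ae^{-\Phi}=a,\qquad\text{where}\quad\mathbf h=d_x\Phi-\partial_t\A\,\partial_n\Phi.
\]
Insert this in $Q(u,e^{2\Phi}u)=Q(e^{-\Phi}U,e^\Phi U)$. The sum of the two cross terms is purely imaginary, so (C3) gives
\begin{equation}\label{eq:conj}
\re Q(u,e^{2\Phi}u)=Q(U,U)-\re\langle|\mathbf h|_a^2U,U\rangle+O(\Err).
\end{equation}

Let $\widetilde B=\chi B$. By \eqref{eq:Bsing}, it satisfies the hypothesis of the wall lemma with a constant independent of $p$ and $K$. This fixes $p$. All derivatives of $\widetilde B$ are bounded by powers of $1/w\le n^2$.

We expand $\|(\nabla-\widetilde B)U\|_a^2$, the squared $L^2$ norm with respect to $a$. In local coordinates, write $\nabla_i=\partial_i+\A_i\partial_t$ and $T^i=\sum_ka^{ik}\widetilde B_k$. Then $\nabla_i^*=-\nabla_i-\sfc_i$, where $\sfc_i$ is the divergence of $\nabla_i$ with respect to $dx\,dt$. The operator $(T^i)^*-T^i$ has order $-1$, up to a power of $n$. Hence
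\[
-2\re\sum_i\langle\nabla_iU,T^iU\rangle=\re\sum_i\langle([\nabla_i,T^i]+\sfc_iT^i)U,U\rangle+O(\Err).
\]
Computing the commutator by (C2), we obtain
\begin{equation}\label{eq:square}
Q(U,U)=\|(\nabla-\widetilde B)U\|_a^2+\re\langle\mathbf rU,U\rangle+O(\Err),
\end{equation}
where
\[
\mathbf r=-\dv_a\widetilde B-\partial_t\langle\A,\widetilde B\rangle_a+\langle\partial_t\A,\partial_n\widetilde B\rangle_a-|\widetilde B|_a^2.
\]
Here $\dv_a$ is the divergence in $x$ of the vector field dual to a one-form under $a$.

\subsection{Weighted estimate III: freezing the coefficients}
The symbol $\mathbf r-\chi|\mathbf h|_a^2$ is a finite sum of products $\sfc(x,t)b(x,n)$. In each, $\sfc$ is smooth, $b$ is supported in $\supp\chi$, and $|b|\le Cw^{-2}\le Cn^4$.

We claim that replacing $\sfc(x,t)$ by $\sfc(x,0)$ costs $O(\Err)$. Let $\tilde\sfc$ be their difference, so that $|\tilde\sfc|^2\le C(1-\cos t)$. Write
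\[
\langle\tilde\sfc\,bU,U\rangle=\sum_{j,k}\langle b\Delta_jU_j,\overline{\tilde\sfc}\,\Delta_kU_k\rangle.
\]
The terms with $|j-k|\ge3$ are handled by (C1). In the other terms, $b\Delta_jU_j$ is supported where $h\le e^{-k/2}$. By \eqref{eq:tsmall}, they are $O(j^4e^{-\epsilon_0j/2}\se_j(U)\se_k(U))$. This proves the claim.

At the same cost we may drop the terms containing $A$, because $|A|\le Ch'\le Ce^{-n/2}$ on $\supp\chi$. Since $\mathbf h|_{t=0}=-(\beta+\omega\,\partial_ng)$, what remains is the multiplier
\[
\mathbf m=\Ric(\chi B)+\langle\omega,\partial_n(\chi B)\rangle-\chi|\beta+\omega\,\partial_ng|^2.
\]
By \eqref{eq:riccati},
\[
\Ric(\chi B)=\chi(\lambda+|\beta|^2)+\chi(1-\chi)|B|^2-\langle d\chi,B\rangle.
\]
On $\supp d\chi$ we have $\rho\le6w$ and $|B|\le C_0/(Kw)$. Hence
\[
|\langle d\chi,B\rangle|\le C_pK^{-1}\Theta\rho^{-2}.
\]
From \eqref{eq:Bsing}, \eqref{eq:w} and $|\hat\delta'|\le2Kw$, we get
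\[
|\partial_ng|\le C_0(|s'|+Kw),\qquad |\partial_n(\chi B)|\le C_0|s'|+Cw\rho^{-2}.
\]
The terms $\chi|\beta|^2$ in $\mathbf m$ cancel, and we conclude that
\[
\mathbf m\ge\chi\lambda-C_1|s'|-Cw\rho^{-2}-C_pK^{-1}\Theta\rho^{-2},
\]
with $C_1$ depending only on $\Omega$, $P$ and $\bar s$. By \eqref{eq:hardyV}, the term $w\rho^{-2}$ contributes $O(\Err)$.

It remains to account for $(1-\chi)|\mathbf h|_a^2$ and $(1-\chi)\lambda$. They are sums of products $\sfc\,b$ with $\sfc$ independent of the parameters and
\[
|b|\le C_0(1-\chi)\le C_p\Theta\le C_pr_0^2\Theta\rho^{-2}.
\]
Combining \eqref{eq:conj}, \eqref{eq:square} and (C1), we find
\begin{align*}
\re Q(u,e^{2\Phi}u)\ge{}&\|(\nabla-\widetilde B)U\|_a^2+\langle(\lambda-C_1|s'|)U,U\rangle\\
&-C_p(K^{-1}+r_0^2)\sum_j\sfb_j(U)^2-C\Err.
\end{align*}
Now choose $K$ large and $r_0$ small. The wall lemma and \eqref{eq:gain} give
\begin{equation}\label{eq:first}
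\re Q(u,e^{2\Phi}u)\ge c\sum_j\sfb_j(U)^2+c\|\zeta^{1/2}U\|^2-C\Err.
\end{equation}
Finally, \eqref{eq:conj} with $\Phi+\frac12\log\zeta$ in place of $\Phi$ gives
\[
\re Q(u,\zeta e^{2\Phi}u)\ge c\sum_j\zeta(j)\se_j(U)^2-C\|\zeta^{1/2}U\|^2-C\Err.
\]
Adding a small multiple of this to \eqref{eq:first} proves Proposition \ref{prp:weighted}. \qed

\subsection{Subcritical and critical bounds}
When $s_*<\infty$, define the \emph{critical weight}
\[
S_*(n)=\int_{n_1}^ns_*(\hat\delta(\nu))\,d\nu.
\]
By Lemma \ref{lem:lambda},
\begin{equation}\label{eq:Sstar}
\tfrac12(n-n_1)\le S_*(n)\le s_*n.
\end{equation}

\begin{prp}\label{prp:bounds}
Suppose that $u\in\E$, and that there are $y_j,y_j'\geq0$ such that
\[
|Q(u,v)|\le\sum_j\big(y_j\se_j(v)+y_j'\sfb_j(v)\big)\qquad\forall v\in\E.
\]
\begin{enumerate}
\item If $0\le\sigma<s_*$, $\sigma\le\bar s$, and all $y'_j=0$, then
\[
\sum_je^{2\sigma j}\se_j(u)^2\le C_\sigma\sum_je^{2\sigma j}y_j^2.
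\]
\item If $s_*<\infty$, then
\[
\sup_je^{S_*(j)}\se_j(u)\le C\mathsf Y,\qquad\text{where}\quad \mathsf Y=\sum_je^{S_*(j)}y_j+\Big(\sum_je^{2S_*(j)}(y_j')^2\Big)^{1/2}.
\]
\end{enumerate}
\end{prp}

\begin{proof}
Taking $v=u$ and using $\sfb_j\le C\se_j$, we get $\|u\|_\E^2\le C\sum_j(y_j^2+(y_j')^2)$. For an integer $N\ge n_1$ and a small $\epsilon>0$, put
\[
\vartheta(n)=\big(1+e^{-\epsilon(n-N)}\big)^{-1}.
\]
Then $0\le\vartheta'\le\epsilon\vartheta$ and $|\vartheta^{(k)}|\le C(k)\vartheta$. The constants below depend on $\epsilon$, but not on $N$. We write $\se_j,\sfb_j$ for $\se_j(u),\sfb_j(u)$, and $j\wedge N$ for $\min(j,N)$.

(1) Take $s=\sigma(1-\vartheta)$ and $\zeta=1$. The function $\lambda(\cdot,0)$ is positive on $[0,\sigma]$, and $\hat\delta\to0$. So \eqref{eq:gain} holds if $\epsilon$ is small; the term $Cw$ takes care of bounded $n$. Also $S(j)=\sigma(j\wedge N)+O(1)$. Proposition \ref{prp:weighted} gives
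\[
\sum_je^{2\sigma(j\wedge N)}\se_j^2\le C\sum_je^{2\sigma(j\wedge N)}\big(y_j\se_j+w(j)\se_j^2\big).
\]
The left hand side is finite. Since $w\to0$, the terms $w(j)\se_j^2$ can be absorbed, except for a fixed finite number of them. These contribute $O(\|u\|_\E^2)$. Apply Cauchy--Schwarz and let $N\to\infty$.

(2) Take $s=s_*(\hat\delta)(1-\vartheta)$ and $\zeta=\vartheta$. By concavity,
\[
\lambda\ge\vartheta\,\lambda(0,\hat\delta)\ge c\vartheta,\qquad\text{while}\qquad |s'|\le C_0Kw+\epsilon\bar s\vartheta.
\]
So \eqref{eq:admissible} and \eqref{eq:gain} hold for small $\epsilon$. Moreover $S(j)=S_*(j\wedge N)+O(1)$, and $\zeta(j)\ge\frac12$ for $j\ge N$.

Let
\[
\mathsf M_N=\sup_je^{S_*(j\wedge N)}\se_j,
\]
which is finite and nondecreasing in $N$. Apply Proposition \ref{prp:weighted}, and absorb the terms $y_j'\sfb_j$ into the left hand side. This gives
\[
\sup_{j\ge N}e^{2S_*(N)}\se_j^2\le C\Big(\mathsf Y\mathsf M_N+\mathsf Y^2+\sum_jw(j)e^{2S_*(j\wedge N)}\se_j^2\Big).
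\]
The right hand side is nondecreasing in $N$. So we may use this inequality at every $N'\le N$, and take the supremum of the left hand sides, which is $\mathsf M_N^2$. For every $j_0$ we obtain
\[
\mathsf M_N^2\le C\mathsf Y\mathsf M_N+C\mathsf Y^2+C\,\mathsf M_N^2\sum_{j>j_0}w(j)+C(j_0)\|u\|_\E^2.
\]
Since $w$ is summable, a large $j_0$ gives $\mathsf M_N\le C\mathsf Y$. Now let $N\to\infty$.
\end{proof}

\section{Failure of global regularity}\label{sec:irreg}

\subsection{An approximate solution}
Assume that $s_*<\infty$. In this subsection $s=s_*(\hat\delta(n))$, and $\psi_+$ and $B_+$ are evaluated at $(s,\hat\delta(n))$. Thus $L_s\psi_+=0$. The $n$-derivatives of $s$ and $\hat\delta$ are $O(w)$.

For an amplitude $b(x,n)$, put
\[
\mathsf I(b)=\sum_{\tau=1}^\infty\tau^{-1/2}e^{-S_*(n)}b(x,n)e^{i\tau t}.
\]
Then $\|\Delta_j\mathsf I(b)\|_x\le Ce^{-S_*(j)}\sup_{|n-j|\le1}|b|$. Our approximate solution is
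\[
u^0=\mathsf I(\chi\psi_+).
\]

\begin{lem}\label{lem:quasimode}
The function $u^0$ belongs to $\E$, and for all $v\in\E$,
\begin{equation}\label{eq:residual}
|Q(u^0,v)|\le C\sum_je^{-S_*(j)}\big(w(j)\se_j(v)+w(j)^{1/2}\sfb_j(v)\big).
\end{equation}
For high $j$, the functions $\phi_j=e^{S_*(j)}\Delta_ju^0$ satisfy
\begin{equation}\label{eq:phi}
\|\phi_j\|\ge c,\qquad |\phi_j(x,t)|\le Ce^{j/2}(1+e^j|t|)^{-2}\quad(|t|\le\pi).
\end{equation}
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo functions whose $j$-th block has $L^2$ norm $O(e^{-S_*(j)-j/2})$. Suppose that $b$ and its $n$-derivatives are bounded by powers of $n$. Let $\sfc(x,t)$ be smooth, and put $\sfc_0=\sfc|_{t=0}$ and $\sfc_1=\partial_t\sfc|_{t=0}$.

Multiplication by $\sfc$ is convolution of the Fourier coefficients with a rapidly decreasing sequence. By Taylor's formula, it acts on the coefficients as $\sfc_0+i\sfc_1\partial_\tau$, up to terms two orders lower. Hence
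\begin{align*}
\sfc\,\mathsf I(b)&\equiv\mathsf I(\sfc_0b),\\
\sfc\,\partial_t\mathsf I(b)&\equiv\mathsf I\big(i\tau\sfc_0b+\sfc_1(s-\tfrac12-\partial_n)b\big),\\
\partial_t(\sfc\,\mathsf I(b))&\equiv\mathsf I\big(i\tau\sfc_0b+\sfc_1(s+\tfrac12-\partial_n)b\big).
\end{align*}

Put
\[
V=\psi_+B_+=\big(d+(s-\tfrac12)\omega\big)\psi_+,\qquad \xi=d\chi-\omega\,\partial_n\chi+i\tau\chi A.
\]
Both $\psi_+$ and $V$ are smooth in $(x,s,\delta)$ up to the boundary. So $V$ is bounded, $\partial_n\psi_+$ and $\partial_nV$ are $O(w)$, and $\psi_+\le C\rho$ on $\supp\chi$. By \eqref{eq:tail}, $|\xi|\le C\Theta/\rho$. The $n$-derivatives of $\xi$ are bounded by powers of $n$.

The second rule gives
\[
\nabla u^0\equiv\mathsf I\big(\chi V+\psi_+\xi-\chi\omega\,\partial_n\psi_+\big).
\]
The amplitude is bounded, and $u^0$ is supported in a compact subset of $Y_0\times\T$. By \eqref{eq:Sstar} and Friedrichs' lemma, $u^0\in\E$.

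By the first rule, we may replace $a$ by $a_0$ in $Q(u^0,v)$, with an error allowed by \eqref{eq:residual}. We integrate by parts in the term containing $\chi V$. The adjoint of $\nabla$ is $\nabla^*=-\dv-\partial_t\langle\A,\cdot\rangle$, so the third rule gives
\[
\nabla^*\mathsf I(\chi V)\equiv\mathsf I\big(\chi L_s\psi_+-\langle\xi,V\rangle+\chi\langle\omega,\partial_nV\rangle\big).
\]
The first term vanishes. The amplitudes containing $\partial_n\psi_+$ or $\partial_nV$ are $O(w)$. Together with the remainders, they contribute $O(\sum_je^{-S_*(j)}w(j)\se_j(v))$.

Two terms are left. The amplitude $\psi_+\xi=O(\Theta)$ is paired with $\nabla v$, and the amplitude $\langle\xi,V\rangle=O(\Theta/\rho)$ is paired with $v$. In block $j$, both are supported in the part of the collar where $r\le\gamma(j)$, and there $\int\Theta_j\,dx\le Cw(j)$. By Cauchy--Schwarz and (C1), they contribute $O(\sum_je^{-S_*(j)}w(j)^{1/2}\sfb_j(v))$. This proves \eqref{eq:residual}.

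The first bound in \eqref{eq:phi} holds because $\chi\psi_+\ge c$ on a fixed open subset of $\Sigma$. The second follows by summation by parts, since all $n$-derivatives of $\chi\psi_+$ are bounded.
\end{proof}

\subsection{Localization}\label{sec:localization}
We use H\"ormander's theorem \cite{Hor} in the following form. On an open set where the bracket condition holds, $Pu\in H^\sigma_{\mathrm{loc}}$ implies $u\in H^\sigma_{\mathrm{loc}}$, with the corresponding estimate. For us it applies where $\eta>0$.

Fix $\kappa_0\in C_c^\infty(Y_0)$ equal to $1$ on $\Sigma_{r_0/2}$. Given a datum $f\in H^\sigma(M)$, where $\sigma\ge0$, put $u=P^{-1}f$ and $\tilde u=\kappa_0u\in\E$. Then
\[
P\tilde u=\kappa_0f+\sum_iX_i^\dagger(\sfc_iu)+\sfc\, u,
\]
where $\sfc_i$ and $\sfc$ are smooth and supported over $\supp d\kappa_0$. So $\sfc_iu$ and $\sfc\,u$ have $H^\sigma$ norm $O(\|f\|_{H^\sigma})$. Thus $P\tilde u\in H^{\sigma-1}$, and (C1) gives
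\begin{equation}\label{eq:local}
|Q(\tilde u,v)|\le\sum_jy_j\se_j(v),\qquad \sum_je^{2\sigma j}y_j^2\le C_\sigma\|f\|_{H^\sigma}^2.
\end{equation}
Also $u-\tilde u\in H^\sigma(M)$. If $f$ is smooth, then $P\tilde u$ and $u-\tilde u$ are smooth.

Regularity in $t$ controls full regularity: for $1<q<\infty$ and $\sigma\ge0$,
\begin{equation}\label{eq:microlocal}
(1+D_t^2)^{\sigma/2}\tilde u\in L^q\ \text{ and }\ P\tilde u\in W^{\sigma-2,q}\qquad\Longrightarrow\qquad\tilde u\in W^{\sigma,q}.
\end{equation}
Indeed, the characteristic set of $P$ is $\{\xi_x+\tau\A=0\}$, where $\xi_x$ is dual to $x$. It lies in a cone $|\xi_x|\le C|\tau|$. On a slightly larger cone, $(1+\tau^2)^{\sigma/2}$ is an elliptic symbol of order $\sigma$. Outside the first cone, $P$ is elliptic.

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Part (1).} Let $f\in H^\sigma$ with $0\le\sigma<s_*$. If $s_*=\infty$, take $\bar s>\sigma$. By \eqref{eq:local} and Proposition \ref{prp:bounds}(1),
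\begin{equation}\label{eq:sub}
\sum_je^{2\sigma j}\se_j(\tilde u)^2<\infty.
\end{equation}
By \eqref{eq:microlocal}, $P^{-1}f\in H^\sigma$. Boundedness follows from the closed graph theorem.

\smallskip
\emph{Part (3).} For smooth $f$, \eqref{eq:sub} holds for every $\sigma<s_*$. Let $2\le q<\frac{2m}{m-1}$. By \eqref{eq:kato} and Sobolev's inequality on $Y_0$, the function $x\mapsto\|\tilde u_j\|_x$ has $L^q$ norm $O(e^{-\sigma j})$. Bernstein's inequality in $t$ then gives
\[
\|\tilde u_j\|_{L^q}\le Ce^{-j(\sigma-\frac12+\frac1q)}.
\]
Now apply \eqref{eq:microlocal}. When $m=1$, the H\"older statement follows by Sobolev embedding as $q\to\infty$.

\smallskip
\emph{Part (2).} On smooth data, define the seminorm
\[
\mathfrak p(f)=\limsup_{j\to\infty}e^{S_*(j)}|\langle\Delta_j\tilde u,\phi_j\rangle|.
\]
Use \eqref{eq:local} with $\sigma=s_*+1$. Then \eqref{eq:Sstar} and Proposition \ref{prp:bounds}(2) give
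\begin{equation}\label{eq:upper}
\|\tilde u_j\|\le Ce^{-S_*(j)}\|f\|_{H^{s_*+1}}.
\end{equation}
So $\mathfrak p$ is continuous, and $\mathcal Z=\{\mathfrak p=0\}$ is a closed subspace.

We show that $\mathcal Z$ is proper. Let $\Pi=\sum_{j>j_1}\Delta_j^2$, with $j_1$ large, and let $u^1\in\E$ be the solution of
\[
Q(u^1,v)=Q(u^0,(1-\Pi)v)\qquad\forall v\in\E.
\]
The distribution $u^0$ is a smooth function of $x$ with values in $\mathcal D'(\T)$, and $1-\Pi$ retains only finitely many frequencies. Hence $Pu^1$ is smooth on $Y_0\times\T$. By H\"ormander's theorem, $u^1$ is smooth where $0<r<r_0$. Therefore
\[
f=P(\kappa_0u^1)
\]
is smooth on $M$ and has zero average, and $P^{-1}f$ differs from $\kappa_0u^1$ by a constant.

On the other hand, $Q(u^0-u^1,v)=Q(u^0,\Pi v)$. By \eqref{eq:residual} and (C2), Proposition \ref{prp:bounds}(2) applies to $u^0-u^1$ with
\[
y_j=Ce^{-S_*(j)}w(j)\mathbf 1_{j\ge j_1},\qquad y_j'=Ce^{-S_*(j)}w(j)^{1/2}\mathbf 1_{j\ge j_1}.
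\]
It gives
\[
\sup_je^{S_*(j)}\|\Delta_j(u^0-u^1)\|\le C\Big(\sum_{j\ge j_1}w(j)\Big)^{1/2},
\]
with $C$ independent of $j_1$. The right hand side tends to $0$ as $j_1\to\infty$.

We have $\kappa_0=1$ on the support of $\phi_j$, and $\Delta_j$ annihilates functions of $x$ alone when $j$ is high. So for large $j_1$ and all high $j$,
\[
e^{S_*(j)}|\langle\Delta_j\tilde u,\phi_j\rangle|=e^{S_*(j)}|\langle\Delta_ju^1,\phi_j\rangle|\ge\tfrac12\|\phi_j\|^2\ge c.
\]
Thus $\mathfrak p(f)>0$.

Finally, let $f\notin\mathcal Z$ and $1<q\le\infty$, and let $q'$ be the dual exponent. By \eqref{eq:phi}, $\|\phi_j\|_{L^{q'}}\le Ce^{j(\frac1q-\frac12)}$. Since $S_*(j)\le s_*j$, H\"older's inequality gives
\[
\limsup_{j\to\infty}e^{j(s_*-\frac12+\frac1q)}\|\Delta_j\tilde u\|_{L^q}>0.
\]
But $e^{js}\|\Delta_j\tilde u\|_{L^q}\to0$ if $\tilde u\in W^{s,q}$ with $s\geq0$ and $q<\infty$. Likewise $e^{js}\|\Delta_j\tilde u\|_{L^\infty}$ is bounded if $\tilde u\in C^s$ with $s>0$. This proves (2).

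The last sentence of the theorem follows from (1), (2) and Lemma \ref{lem:lambda}. \qed

\subsection{A remark on the rate, and what remains open}
The proof gives more than the exponent. By \eqref{eq:upper} and the definition of $\mathcal Z$, the dyadic pieces of a solution with smooth datum are $O(e^{-S_*(j)})$, and for $f\notin\mathcal Z$ they are not $o(e^{-S_*(j)})$. Since $|\hat\delta-\gamma|$ is integrable,
\[
S_*(j)=\int^js_*(\gamma(\nu))\,d\nu+O(1).
\]
So the exact rate of decay is obtained by integrating the critical exponents of the sublevel sets $\{h\le e^{-\nu}\}$ of the cap.

Hypothesis (W2) is used to make these sublevel sets a smooth family of domains. We do not know whether nontrivial holonomy destroys global regularity for an arbitrary characteristic hypersurface as in the scaling lemma of \cite{D}. We have also not determined whether the exponents in Theorem \ref{thm:main}(2) are sharp for $q<2$, or for $q\ge\frac{2m}{m-1}$ when $m\geq2$.

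\end{document}
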